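\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{{\mathcal T}_n}
\newcommand{\D}{{\mathcal D}}

\title{The threshold bias of the doubly biased Connectivity game\\ beyond the leading term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the threshold bias of the $(a:b)$ Maker-Breaker Connectivity game on $K_n$ is $an/(a+\ln(n/a)+O(1))$, uniformly for $1\le a<n/2$. For the classical $(1:b)$ game this gives $n/\ln n+O(n/\ln^2 n)$.
\end{abstract}

\section{Introduction}

The \emph{$(a:b)$ Connectivity game} $\T$ is played by Maker and Breaker on the edges of the complete graph $K_n$. A round consists of a move of Breaker, who claims $b$ free edges, followed by a move of Maker, who claims $a$ free edges. Maker wins if her edges eventually contain a spanning tree, and Breaker wins otherwise. A larger bias never harms a player. Hence there is an integer $b_0(a)$, the \emph{threshold bias}, such that Maker has a winning strategy exactly when $b\le b_0(a)$.

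The case $a=1$ goes back to Chv\'atal and Erd\H{o}s~\cite{CE}, who showed that $b_0(1)\le(1+o(1))n/\ln n$. Their Breaker builds a clique on $\Theta(n/\ln n)$ vertices untouched by Maker, and then isolates one of them by playing a Box Game. Gebauer and Szab\'o~\cite{GS} found an asymptotically matching strategy for Maker. If lower order terms are retained, the two strategies give
\begin{equation}\label{eq:old}
\frac{n}{\ln n+\ln\ln n+O(1)}\le b_0(1)\le\frac{n}{\ln n-\ln\ln n-O(1)} .
\end{equation}

These bounds are usually compared with the game between two random players, in which Maker ends with a uniformly random graph with about $\binom n2/(b+1)$ edges. By the theorem of Erd\H{o}s and R\'enyi~\cite{ER}, her winning probability falls from nearly $1$ to nearly $0$ in the window $b=n/(\ln n+O(1))$. The agreement of the leading terms is a basic example of the \emph{probabilistic intuition}. The bounds~\eqref{eq:old} do not tell whether $b_0(1)$ lies in this window.

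Hefetz, Mikala\v{c}ki (Raki\'c) and Stojakovi\'c~\cite{HMS} estimated $b_0(a)$ for every $a$. They found the leading term except when $a=\Theta(\ln n)$. For $a=\omega(\ln n)$ and $a=o(n)$ they determined $n-b_0(a)$ up to a factor which is asymptotically between $2$ and $4$. Fouadi, El Ouali and Srivastav~\cite{FES} supplied the missing leading term, proving that $b_0(c\ln n)=(1+o(1))cn/(c+1)$. Thus it is known that $b_0(a)=(1+o(1))an/(a+\ln n)$.

We determine the denominator in this formula up to an additive constant, for all $a<n/2$ at once. This removes both $\ln\ln n$ terms from~\eqref{eq:old}, and it closes the constant factor gap for $n-b_0(a)$. We begin with Breaker. Write
$$
h_a(J)=\sum_{j=0}^{J}\frac1{aj+1}.
$$

\begin{theorem}\label{th:B}
Let $a<n/2$ and $J=\lfloor (n-1)/(2a)\rfloor$. If $b\,h_a(J)\ge n+2\ln J$, then Breaker wins the $(a:b)$ game $\T$.
\end{theorem}

When $a$ is small, a different opening gains a further $\ln 2$ in the denominator. Here and below, $\gamma$ is Euler's constant.

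\begin{theorem}\label{th:Bsmall}
Let $\varepsilon>0$ and let $n$ be sufficiently large. If $a\le\ln n$ and
$$
b\ge\frac{an}{a+\ln(n/a)+\gamma-\min\{1,2/a\}-\varepsilon},
$$
then Breaker wins the $(a:b)$ game $\T$.
\end{theorem}

Our main result for Maker matches Theorem~\ref{th:B} up to a constant in the denominator.

\begin{theorem}\label{th:M}
Let $n$ be sufficiently large. If $a<n/2$ and
$$
b\le\frac{an}{a+\ln(n/a)+32},
$$
then Maker wins the $(a:b)$ game $\T$.
\end{theorem}

For large $a$ she can come closer still. Let $H_j=\sum_{i=1}^j1/i$.

\begin{theorem}\label{th:Mlarge}
Let $n$ be sufficiently large, let $4\sqrt{n\ln n}\le a<n/2$ and let $r=a-\lfloor 28n/a\rfloor$. If $b\left(1+H_{\lfloor n/(2r)\rfloor}/r\right)<n-1$, then Maker wins the $(a:b)$ game $\T$.
\end{theorem}

Combining the bounds for the two players gives the following description of the threshold.

\begin{corollary}\label{cor}
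Uniformly for $1\le a<n/2$,
\begin{equation}\label{eq:main}
b_0(a)=\frac{an}{a+\ln(n/a)+O(1)}.
\end{equation}
Moreover, the following estimates hold.
\begin{description}
\item[$(i)$] If $a$ is fixed, then $b_0(a)=\frac{an}{\ln n}+O\left(\frac{n}{\ln^2n}\right)$.
\item[$(ii)$] If $a=\omega(1)$ and $a=o(\ln n)$, then $b_0(a)=\frac{an}{\ln n}-(1+o(1))\frac{a^2n}{\ln^2n}$.
\item[$(iii)$] If $a=c\ln n+O(1)$ with $c>0$ fixed, then $b_0(a)=\frac{cn}{c+1}+\frac{c}{(c+1)^2}\cdot\frac{n\ln\ln n}{\ln n}+O\left(\frac n{\ln n}\right)$.
\item[$(iv)$] If $a=\omega(\ln n)$ and $a=o(n)$, then $b_0(a)=n-(1+o(1))\frac{n\ln(n/a)}{a}$.
\item[$(v)$] If $4\sqrt{n\ln n}\le a<n/2$, then $b_0(a)=n-\frac na\left(\ln\frac n{2a}+\gamma\right)+O\left(\left(1+\frac{n^2}{a^3}\right)\ln\frac na\right)$.
\end{description}
\end{corollary}

Formula~\eqref{eq:main} and parts $(i)$--$(iv)$ come from Theorems~\ref{th:B} and~\ref{th:M}, and part $(v)$ comes from Theorems~\ref{th:B} and~\ref{th:Mlarge}. Part $(i)$ shows that $b_0(1)$ does lie in the critical window of the random game. Parts $(ii)$--$(iv)$ give the second order term with its exact coefficient. The remaining range $a\ge n/2$, where $b_0(a)=n-O(1)$, is covered by~\cite{HMS}.

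For $a=o(\ln n)$, Corollary~5$(i)$ in the arXiv version of~\cite{HMS} lists the upper bound $\frac{an}{\ln n}-(1-o(1))\frac{an\ln a}{\ln^2n}$. The theorem from which it is drawn carries a factor $1+\varepsilon$, which outweighs the second term. Theorem~\ref{th:Bsmall} implies the listed bound and improves on it.

The strategies behind Theorems~\ref{th:B} and~\ref{th:M} both make use of the two endpoints of an edge. Breaker attacks two vertices with one edge by claiming minimum edge covers. Maker rescues two vertices with one edge, and she selects the vertices at random, so that Breaker cannot block all pairs of them in advance.

We write $M$ and $B$ for the current graphs of Maker and Breaker on $V=V(K_n)$, $d_B(v)$ for the degree of $v$ in $B$, and $e(B)$ for the number of edges of $B$. The words \emph{component} and \emph{isolated} always refer to $M$. A \emph{step} is the claiming of one edge. An edge \emph{leaves} a set if it has exactly one endpoint in that set. The start of the game is regarded as the end of round $0$. We use the standard estimates
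\begin{equation}\label{eq:H}
\ln(j+1)\le H_j\le\ln j+1,\qquad H_{\lfloor x\rfloor}=\ln x+\gamma+O(1/x)\quad(x\ge1).
\end{equation}
Since $\frac1j-\frac a{aj+1}=\frac1{j(aj+1)}$, we also have
\begin{equation}\label{eq:h}
a+H_J-\min\{1,2/a\}\le a\,h_a(J)\le a+H_J .
\end{equation}

Section~\ref{sec:box} develops a version of the Box Game in which boxes are replaced by edge covers. Section~\ref{sec:B} applies it to prove Theorems~\ref{th:B} and~\ref{th:Bsmall}. Section~\ref{sec:M} contains the proofs of Theorems~\ref{th:M} and~\ref{th:Mlarge} and of Corollary~\ref{cor}, and Section~\ref{sec:end} lists some questions that remain.

\section{Box Game with edge covers}\label{sec:box}

In the Box Game of~\cite{CE}, analysed for general biases in~\cite{HMS}, one player fills the surviving boxes evenly while the other destroys them. We keep this balancing strategy, but change what is counted. For a set $S$ of isolated vertices, let $\tau(S)$ be the least number of free edges which together cover $S$. These edges may have an endpoint outside $S$. We put $\tau(S)=\infty$ if some vertex of $S$ lies in no free edge; in that case Breaker has already won.

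\begin{lemma}\label{lem:tau}
Let $S$ be a set of isolated vertices with $\tau(S)<\infty$.
\begin{itemize}
\item[$(i)$] A step of Breaker does not decrease $\tau(S)$.
\item[$(ii)$] Deleting a vertex from $S$ decreases $\tau(S)$ by at most $1$.
\item[$(iii)$] If Maker claims an edge and its endpoints are deleted from $S$, then $\tau(S)$ decreases by at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ is clear. In the other two parts, a cover of the new set becomes a cover of the old set when one edge is added. In $(ii)$ we add a free edge at the deleted vertex. In $(iii)$ we add Maker's edge, which was free before her step.
\end{proof}

So $\tau(S)$ behaves like a number of boxes. Breaker needs $\tau(S)$ steps to raise every degree in $S$, and a step of Maker destroys at most one box.

\begin{lemma}\label{lem:sweep}
Let $J\ge1$ and $b\ge2a$. Suppose that just before a move of Breaker there is a set $S$ of isolated vertices with $\tau(S)\ge aJ+1$ and with $d_B(v)\ge d$ for all $v\in S$. If
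$$
d+b\,h_a(J)\ge n+2\ln J,
$$
then Breaker can claim all $n-1$ edges at some vertex.
\end{lemma}

\begin{proof}
Label the next $J$ rounds $J,J-1,\dots,1$, in this order. Whenever Maker touches a vertex of $S$, we delete it from $S$. We may assume that $\tau(S)$ stays finite.

Breaker divides his $bJ$ steps into consecutive \emph{sweeps}. A sweep may begin in the middle of a move and may extend over several moves. When a sweep begins in round $j$, he deletes vertices from $S$ until $\tau(S)=aj+1$, and fixes a cover $F$ of $S$ by $aj+1$ free edges. The sweep consists of his next $aj+1$ steps. In each of them he claims a free edge of $F$, or any free edge if $F$ has none.

By Lemma~\ref{lem:tau} and induction, $\tau(S)\ge aj+1$ throughout Breaker's move in round $j$, and the deletions can be carried out. Also $\tau(S)\ge1$ at the end of round $1$, so $S$ is not empty at that time. When a sweep is complete, no edge of $F$ is free, and Maker owns no edge meeting the current set $S$. Hence each complete sweep increases $d_B(v)$ for every $v$ that remains in $S$.

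To count the sweeps, give each step of Breaker in round $j$ the weight $1/(aj+1)$. The total weight is $b(h_a(J)-1)$. Consider a sweep whose first step is in round $j$ and whose last step, within these $J$ rounds, is in round $j'$. It contains all of Breaker's steps in the rounds strictly between, so $(j-j'-1)b<aj$. As $b\ge2a$, this gives $j\le2j'+1\le3j'$. The weight of the sweep is therefore at most
$$
\frac{aj+1}{aj'+1}\le\frac j{j'}\le1+2\ln\frac j{j'},
$$
because $x\le1+2\ln x$ for $1\le x\le3$. The next sweep begins in a round labelled at most $j'$, so the logarithms $\ln(j/j')$ sum to at most $\ln J$. If $N$ sweeps are begun, it follows that $b(h_a(J)-1)\le N+2\ln J$.

At least $N-1$ sweeps are complete. At the end of round $1$, every $v\in S$ thus satisfies $d_B(v)\ge d+N-1\ge n-1-b$. Breaker claims the remaining edges at one such vertex in his next move.
\end{proof}

\section{Breaker's strategies for the Connectivity game}\label{sec:B}

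\noindent\textbf{Proof of Theorem~\ref{th:B}.}
The hypothesis forces $b\ge2a$. Indeed, if $b\le2a-1$, then
$$
b\,h_a(J)\le(2a-1)\left(1+\frac J{a+1}\right)<2a-1+2J\le2aJ+1\le n.
$$
At the start of the game $\tau(V)=\lceil n/2\rceil\ge aJ+1$. Hence Lemma~\ref{lem:sweep} applies with $S=V$ and $d=0$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{th:Bsmall}.}
By monotonicity we may take $b$ to be the least integer satisfying the hypothesis. Then $\beta:=b/a=\Theta(n/\ln n)$. Put $N=\lceil n^{1/4}\rceil$ and $\delta=1/\ln n$.

Colour the edges of $K_n$ independently and uniformly with colours $1,\dots,N$. For $X,Y\subseteq V$, let $e_i(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ for which $xy$ has colour $i$. By Hoeffding's inequality, $e_i(X,Y)$ differs from its mean by more than $2n^{3/2}$ with probability at most $2e^{-4n}$. There are $N4^n$ choices of $i,X,Y$, so we can fix a colouring in which
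\begin{equation}\label{eq:quasi}
\left|e_i(X,Y)-|X||Y|/N\right|\le3n^{3/2}\qquad\text{for all }i,X,Y.
\end{equation}
For $0\le i\le N$ let
$$
s_i=\left(\frac1n+\frac{(1+\delta)i}{N\beta}\right)^{-1}.
$$
These numbers decrease from $s_0=n$ to $s_N=(1-o(1))\beta$.

\smallskip
\noindent\textbf{Breaker's strategy:}

\textit{First Phase.} Let $S_0=V$. For $i=1,\dots,N$ in turn, Breaker claims free edges of colour $i$ inside $S_{i-1}$ until none is left, and completes his move arbitrarily. After Maker's reply he chooses a set $S_i\subseteq S_{i-1}$ of $\lceil s_i\rceil$ isolated vertices.

\textit{Second Phase.} Let $X$ consist of the $\lceil\delta\beta\rceil$ vertices of $S_N$ of least degree in $B$. Breaker follows Lemma~\ref{lem:sweep} with $S=S_N\setminus X$.

\smallskip
We first check that $S_i$ can be chosen. Colour $i$ takes at most $e_i(S_{i-1},S_{i-1})/(2b)+1$ rounds. By~\eqref{eq:quasi}, Maker touches at most $s_{i-1}^2/(N\beta)+O(\sqrt n\ln n)$ vertices in this time. On the other hand, $s_{i-1}/s_i=1+O(\ln n/N)$, and so
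$$
s_{i-1}-s_i=\frac{(1+\delta)s_{i-1}s_i}{N\beta}\ge\left(1+\frac\delta2\right)\frac{s_{i-1}^2}{N\beta}
=\frac{s_{i-1}^2}{N\beta}+\Omega\left(\frac{n^{3/4}}{\ln^2n}\right).
$$
Hence enough vertices of $S_{i-1}$ remain isolated.

At the end of the first phase, Breaker owns every edge of colour $i$ between $S_N$ and $S_{i-1}$, for every $i$. By~\eqref{eq:quasi} and comparison with an integral, the average of $d_B$ over $X$ is at least
$$
\frac1N\sum_{i=1}^Ns_{i-1}-\frac{3Nn^{3/2}}{|X|}\ge\frac{\beta}{1+\delta}\ln\frac n{s_N}-o(\beta)=\beta\left(\ln\frac n\beta-o(1)\right)=:d .
$$
By the choice of $X$, every vertex of $S$ has degree at least $d$ in $B$. No edge inside $S$ is free, so $\tau(S)\ge|S|$. We may therefore take $J=\lfloor(|S|-1)/a\rfloor=(1-o(1))\beta/a$. By~\eqref{eq:H} and~\eqref{eq:h},
$$
d+b\,h_a(J)\ge\beta\left(a+\ln\frac na+\gamma-\min\{1,2/a\}-o(1)\right)\ge n+(\varepsilon-o(1))\beta\ge n+2\ln J,
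$$
and Breaker wins by Lemma~\ref{lem:sweep}. \hfill$\Box$

\section{Maker's strategies for the Connectivity game}\label{sec:M}

\noindent\textbf{Proof of Theorem~\ref{th:M}.}
Active vertices, their danger, and the backward averaging in Lemma~\ref{lem:danger} are due to Gebauer and Szab\'o~\cite{GS}, and were adapted to general $a$ in~\cite{HMS}. What we add is a random pairing of vertices, which confines the averaging argument to a short part of the game. Random strategies for Maker have been used before, for instance in~\cite{BL,K}.

Fix a deterministic strategy of Breaker. We show that Maker beats it with positive probability. Then Breaker has no winning strategy, and since the game is finite and of perfect information, Maker has one. Set
$$
\beta=\frac n{a+\ln(n/a)+32},\qquad m=a+\beta,\qquad L=\beta\ln\frac nm+1,\qquad U=L+4\beta .
$$
Then $b\le a\beta$. For large $n$ we have $\beta>1$ and $m\le n$, and the AM-GM inequality gives $m\ge2\sqrt n-\ln n-32\ge\sqrt n$. Also
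\begin{equation}\label{eq:U}
0<L<U\le\beta\left(\ln\frac nm+5\right)<n-6\beta .
\end{equation}

Every vertex has its own infinite sequence of coins. All coins are independent and show heads with probability $p=1/\beta$. Initially all vertices are unmarked. Each time Breaker claims an edge, Maker tosses the next coin at each unmarked endpoint, and \emph{marks} that endpoint if the coin shows heads. Let $T_v$ be the position of the first head in the sequence of $v$, so that $v$ is marked exactly when $d_B(v)\ge T_v$. The \emph{weight} of $v$ is
$$
w(v)=\begin{cases}1+(d_B(v)-T_v)/\beta,&\text{if $v$ is marked},\\0,&\text{otherwise}.\end{cases}
$$

Maker keeps exactly one \emph{active set} inside each component. It is a singleton or a pair, and at the start all $n$ singletons are active. The \emph{danger} of an active set is
$$
\D(\{v\})=d_B(v),\qquad\D(\{u,v\})=d_B(u)+d_B(v)-n .
$$
To \emph{serve} an active set is to claim a free edge leaving its component and then to deactivate the set.

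\smallskip
\noindent\textbf{Maker's strategy:} Until $M$ is connected, in every step Maker uses the first of the following rules that applies.
\begin{itemize}
\item[(R1)] If some active set has danger at least $U$, she serves an active set of maximum danger.
\item[(R2)] If some active singleton has weight at least $2$, she serves it.
\item[(R3)] If two marked active singletons $\{u\},\{v\}$ are joined by a free edge, she claims this edge and replaces them by the active pair $\{u,v\}$.
\item[(R4)] She serves an arbitrary active set.
\end{itemize}
If she has to serve a set and no free edge leaves its component, she is \emph{stuck} and the play stops.

\smallskip
Every step joins two components and leaves one active set in their union. So Maker wins after $n-1$ steps unless she gets stuck. There are at most $n/a+1$ rounds, and hence at all times
\begin{equation}\label{eq:eB}
e(B)\le\beta(n+a)\le\tfrac32\beta n .
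\end{equation}
Dangers do not change during a move of Maker. A pair is created only when (R1) does not apply, so its danger at that time is less than $2U-n<U$.

The next lemma contains all that we need from the coins.

\begin{lemma}\label{lem:coins}
With positive probability, all of the following hold.
\begin{itemize}
\item[$(i)$] At most $4m$ vertices $v$ have $T_v>L$.
\item[$(ii)$] After every move, $\left|\sum_{v\in V}w(v)-2e(B)/\beta\right|\le2m$.
\item[$(iii)$] After every move, each clique of $B$ whose vertices all satisfy $1\le w(v)<2$ has at most $6m$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Pr[T_v>L]=(1-p)^{\lfloor L\rfloor}\le m/n$. By Markov's inequality, $(i)$ fails with probability at most $1/4$.

The number of coins tossed so far at $v$ is $\min\{d_B(v),T_v\}$. Therefore $\sum_vw(v)-2e(B)/\beta$ equals the number of heads so far minus $p$ times the number of tosses so far. This is a martingale indexed by the tosses, of which there are at most $n^2$. Its final variance is $p(1-p)$ times the expected number of tosses, so it is at most $p\sum_v{\mathbb E}T_v=n$. By the Doob--Kolmogorov maximal inequality, $(ii)$ fails with probability at most $n/(2m)^2\le1/4$.

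For $(iii)$, fix a vertex $v$ and an integer $1\le\ell\le n$. Let $vu_1,vu_2,\dots$ be Breaker's edges at $v$, in the order in which he claims them. Call an index $i\le\ell$ \emph{long} if $vu_i$ exists and, counting from the moment it is claimed, at least $\ell-i$ coins are tossed at $u_i$ and the first $\ell-i$ of them show tails. (The toss caused by $vu_i$ itself is counted.) Let $Z_{v,\ell}$ be the number of long indices.

Fix $I\subseteq\{1,\dots,\ell\}$. Call a toss \emph{watched} if, for some $i\in I$, it is among the first $\ell-i$ tosses at $u_i$ from the moment $vu_i$ is claimed. Whether a toss is watched is known before its outcome is. The vertices $u_i$ are distinct, so all indices of $I$ can be long only if there are $\sum_{i\in I}(\ell-i)$ watched tosses and all of them show tails. This has probability at most $\prod_{i\in I}(1-p)^{\ell-i}$. Summing over $I$ gives
$$
{\mathbb E}\,2^{Z_{v,\ell}}\le\prod_{i=1}^\ell\left(1+(1-p)^{\ell-i}\right)\le e^{1/p}\le e^m .
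$$
Hence, except with probability at most $n^2(e/4)^m=o(1)$, we have $Z_{v,\ell}<2m$ for all $v$ and $\ell$.

Assume that this holds, and let $Q$ be a clique as in $(iii)$. All its vertices are marked. For an edge $f$ of $Q$ and an endpoint $v$ of $f$, let $\rho(v,f)$ be the number of tosses at $v$ from the moment $f$ is claimed. Assign $f$ to an endpoint with the smaller value of $\rho$, breaking ties arbitrarily.

Suppose that $f=vu_i$ is assigned to $v$. If $i\le T_v$, then $\rho(u_i,f)\ge\rho(v,f)=T_v-i+1$. Only the last toss at $u_i$ shows heads, so $i$ is long for $\ell=T_v$; note that $T_v\le n$ as $v$ is marked. The number of indices $i>T_v$ is $d_B(v)-T_v<\beta$, since $w(v)<2$. So fewer than $2m+\beta$ edges are assigned to each vertex. Thus $\binom{|Q|}2<(2m+\beta)|Q|$, which gives $|Q|<4m+2\beta+1\le6m$.
\end{proof}

From now on we fix an outcome of the coins as in Lemma~\ref{lem:coins}. The next two lemmas concern rounds in which Maker has made all her $a$ steps.

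\begin{lemma}\label{lem:few}
At the end of every round, at most $37m$ active sets have danger at least $L$.
\end{lemma}

\begin{proof}
Call a set \emph{exceptional} if it is a singleton $\{v\}$ with $T_v>L$, or a pair which at some time is active and has non-negative danger. The pairs created during the game are pairwise disjoint. The degrees in an exceptional pair add up to at least $n$, so by~\eqref{eq:eB} there are at most $3\beta$ exceptional pairs. Altogether there are at most $4m+3\beta\le7m$ exceptional sets.

Let $W$ be the total weight of the active singletons. No step of Maker increases $W$. A step by (R2) or (R3) decreases $W$ by at least $2$. So does a step by (R1) that serves a non-exceptional set, since such a set is a singleton $\{v\}$ with $d_B(v)\ge U\ge T_v+4\beta$.

When (R4) is used, all marked active singletons have weight less than $2$, and no edge between two of them is free. They lie in distinct components, so they form a clique of $B$. Hence $W\le12m$ at that time, by Lemma~\ref{lem:coins}$(iii)$.

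Now consider the end of a round. Go back to the last use of (R4), or to the start of the game if there is none, and suppose that Breaker has made $k$ moves since then. No weight ever decreases, so by Lemma~\ref{lem:coins}$(ii)$ these moves have added at most $2kb/\beta+4m\le2ak+4m$ to $W$. In the same period Maker has made at least $ak$ steps by (R1)--(R3), and at most $7m$ of them served exceptional sets. Therefore
$$
W\le12m+(2ak+4m)-2(ak-7m)=30m .
$$
An active set of danger at least $L$ is either exceptional or a marked singleton, and a marked singleton has weight at least $1$. So there are at most $7m+30m$ such sets.
\end{proof}

\begin{lemma}\label{lem:danger}
At the end of every round, each active set has danger less than $\beta(\ln(n/a)+25)$.
\end{lemma}

\begin{proof}
Let $A$ be active at the end of round $t$, with danger $\Delta$. By~\eqref{eq:U} we may assume that $\Delta\ge U$. Let $s\le t$ be the largest integer such that Maker used only (R1) in the last $s$ rounds. Either $s=t$, or another rule was used in round $t-s$. In both cases all active sets have danger less than $U$ at the end of round $t-s$. In particular $s\ge1$.

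We first bound $s$. No active set is created in the last $s$ rounds, so $A$ and the $as$ sets served in these rounds were all active at the end of round $t-s$. By Lemma~\ref{lem:few}, all but at most $37m$ of the served sets had danger less than $L$ at that time. Each of these gained at least $U-L=4\beta$ before it was served. The sets are disjoint, so their total gain is at most $2bs\le2a\beta s$. Hence $as\le37m+as/2$, that is,
\begin{equation}\label{eq:s}
s\le74m/a .
\end{equation}

For $0\le j\le s$, let ${\mathcal A}_j$ consist of $A$ and the $aj$ sets served in the last $j$ rounds. Let $V_j$ be the union of these sets, and let $\mu_j$ be their average danger at the end of round $t-j$. Then $\mu_0=\Delta$ and $\mu_s<U$. For $j\ge1$, let $g_j$ be the number of edges inside $V_j$ that Breaker claims in round $t-j+1$. His move in that round raises the total danger of ${\mathcal A}_j$ by at most $b+g_j$. Maker then serves $a$ members of ${\mathcal A}_j$ of largest danger, which leaves ${\mathcal A}_{j-1}$ and does not raise the average. So $\mu_{j-1}\le\mu_j+(b+g_j)/(aj+1)$, and
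\begin{equation}\label{eq:avg}
\Delta<U+\beta H_s+\sum_{j=1}^s\frac{g_j}{aj+1}.
\end{equation}

We split the last sum at $j_0=\min\{s,\lfloor\beta/a\rfloor\}$. Number the vertices of $V_{j_0}$ by $1,2,\dots$ so that $V_0\subseteq V_1\subseteq\dots\subseteq V_{j_0}$ are initial segments. If $j\le j_0$ and an edge counted by $g_j$ has larger endpoint $k$, then $k\le|V_j|\le2(aj+1)$, so this edge contributes at most $2/k$. No edge is counted twice, and fewer than $k$ edges have larger endpoint $k$. Thus the terms with $j\le j_0$ add up to at most $2|V_{j_0}|\le4(\beta+1)\le8\beta$.

If $s>j_0$, then $j_0+1\ge\max\{1,\beta/a\}\ge m/(2a)$. Using $g_j\le a\beta$ and~\eqref{eq:s}, we see that the remaining terms add up to at most
$$
\beta\sum_{j=j_0+1}^s\frac1j\le\beta\left(1+\ln\frac s{j_0+1}\right)\le\beta(1+\ln148)<6\beta .
$$
Now~\eqref{eq:U}, \eqref{eq:s} and~\eqref{eq:avg} give
\[
\Delta<\beta\left(\ln\frac nm+5\right)+\beta\left(1+\ln\frac{74m}a\right)+14\beta<\beta\left(\ln\frac na+25\right).\qedhere
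\]
\end{proof}

Suppose that Maker gets stuck in round $t$. Then Breaker owns all edges of some cut. Its smaller side $X$ is a union of components, and $|X|\le3\beta$ by~\eqref{eq:eB}, because $|X|n/2\le e(B)$. Every vertex of $X$ has degree at least $n-3\beta$ in $B$, so $X$ contains an active set $A$ with $\D(A)\ge n-6\beta>U$. This set cannot have been created in round $t$. One move of Breaker raises its danger by at most $b+1\le(a+1)\beta$. At the end of round $t-1$ its danger was therefore at least
$$
n-(a+7)\beta=\beta\left(\ln\frac na+25\right),
$$
contrary to Lemma~\ref{lem:danger}. So Maker is never stuck, and she builds a spanning tree. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{th:Mlarge}.}
In this range the relevant degrees are much smaller than $a$, and Maker can pair vertices without any coins. Put $d^*=\frac brH_{\lfloor n/(2r)\rfloor}$. For large $n$ the hypotheses give
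$$
r\ge\frac{3a}4,\qquad b+d^*<n-1,\qquad d^*\le\frac{4n\ln n}{3a}\le\frac a{12}.
$$
Maker will only claim edges between distinct components, so $e(B)\le n(n/a+1)\le3n^2/(2a)$ until she wins.

Call a union $X$ of components \emph{thin} if $2\le|X|\le n/2$ and fewer than $n$ free edges leave $X$. Breaker then owns at least $|X|(n-|X|)-n\ge|X|n/4$ edges leaving $X$, and so $|X|\le6n/a$. Call a component \emph{weak} if it is thin, or if it is a single vertex $v$ with $d_B(v)\ge a/4$.

\begin{lemma}\label{lem:thin}
If no component is weak, then no union of components is thin. In particular, a step of Maker from such a position creates no weak component.
\end{lemma}

\begin{proof}
A thin union $X$ would contain at least two components, and at least $3n/4$ free edges leave each of them. Then at least $3n/2-|X|^2\ge3n/2-36n^2/a^2\ge n$ free edges leave $X$, a contradiction.
\end{proof}

\noindent\textbf{Maker's strategy:} Until $M$ is connected, each of her moves has three parts.
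\begin{enumerate}
\item As long as there is a weak component, she claims a free edge leaving one.
\item Let $Q$ consist of the $2r$ isolated vertices of largest degree in $B$, or of all isolated vertices if there are fewer than $2r$. She touches every vertex of $Q$, using at most $r$ steps.
\item She spends her remaining steps on arbitrary free edges between distinct components.
\end{enumerate}

We prove by induction that she can follow this strategy, and that at the end of every round no component is weak and every isolated vertex has $d_B(v)\le d^*$. This is true at the start. Suppose that it is true up to the end of round $t-1$. By Lemma~\ref{lem:thin} and the inequality $n-1-d^*>b$, every cut without edges of Maker then has more than $b$ free edges. Hence, throughout Maker's move in round $t$, a free edge leaves every component as long as $M$ is disconnected.

Consider the first part of this move. A weak single vertex has gained at least $a/8$ edges in Breaker's last move, so there are at most $16n/a$ such vertices. The thin components that Maker treats are distinct sets of size at least $2$, and any two of them are nested or disjoint. Their number is therefore at most the size of their union. The maximal ones are disjoint and have average degree at least $n/4$ in $B$, so the union has at most $8e(B)/n\le12n/a$ vertices. Thus the first part takes at most $\lfloor28n/a\rfloor$ steps, and at least $r$ steps remain. By Lemma~\ref{lem:thin}, no weak component appears in the rest of the move.

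In the second part, if $|Q|\le r$, then one step per vertex suffices. Otherwise $|Q|>3a/4$, and the free edges inside $Q$ form a graph of minimum degree at least $|Q|-1-a/4\ge|Q|/2$. By Dirac's theorem this graph has a Hamilton cycle. Maker claims $\lceil|Q|/2\rceil\le r$ edges of the cycle that cover $Q$.

Finally, let $v$ be isolated at the end of round $t$. Then $|Q|=2r$ in each round so far, and so $t\le\lfloor n/(2r)\rfloor$. Let $A_j$ consist of $v$ and the vertices of the sets $Q$ of the last $j$ rounds, and let $\mu_j$ be the average of $d_B$ over $A_j$ at the end of round $t-j$. In round $t-j+1$, Breaker raises this average by at most $2b/(2rj+1)$. The set $A_{j-1}$ arises from $A_j$ by then removing $2r$ vertices of largest degree. Hence $\mu_{j-1}\le\mu_j+b/(rj)$. Since $\mu_t=0$, we get $d_B(v)=\mu_0\le\frac brH_t\le d^*$. This completes the induction, and Maker has a spanning tree after $n-1$ steps. \hfill$\Box$

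\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}.}
Let $J=\lfloor(n-1)/(2a)\rfloor$. Theorem~\ref{th:B} gives $b_0(a)<(n+2\ln J)/h_a(J)$. Using~\eqref{eq:H}, \eqref{eq:h} and $2aJ\le n\le2a(J+1)$, we obtain
$$
\frac{an}{b_0(a)}>(a+H_J-1)\left(1-\frac{\ln J}{aJ}\right)\ge a+H_J-1-\frac{\ln J+\ln^2J}J>a+\ln\frac na-3 .
$$
Theorem~\ref{th:M} gives $b_0(a)\ge\lfloor an/(a+\ln(n/a)+32)\rfloor$, and the rounding changes the denominator by $O(1)$. This proves~\eqref{eq:main}, and $(i)$--$(iv)$ follow by expanding it.

For $(v)$, put $\sigma=h_a(J)-1$ and $\sigma'=H_{\lfloor n/(2r)\rfloor}/r$. Theorems~\ref{th:B} and~\ref{th:Mlarge} give
$$
n-n\sigma'-2\le b_0(a)\le n-n\sigma+n\sigma^2+2\ln J .
$$
We have $r=a(1-O(n/a^2))$ and $a^2\ge n\ln n$. By~\eqref{eq:H} and~\eqref{eq:h}, both $n\sigma$ and $n\sigma'$ are equal to $\frac na\left(\ln\frac n{2a}+\gamma\right)+O\left(1+\frac{n^2}{a^3}\ln\frac na\right)$, while $n\sigma^2+2\ln J=O(\ln(n/a))$. \hfill$\Box$

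\section{Concluding remarks and open problems}\label{sec:end}

\paragraph{The bounded term.}
Define $\theta=\theta(n,a)$ by $b_0(a)=an/(a+\ln(n/a)+\theta)$. We have shown that $\theta$ is bounded. Corollary~\ref{cor}$(v)$ gives $\theta=\gamma-\ln2+o(1)$ when $a=\omega(\sqrt{n\ln n})$ and $a=o(n)$. In contrast, Theorem~\ref{th:Bsmall} gives $\theta\ge\gamma-o(1)$ when $a=\omega(1)$ and $a\le\ln n$. So the term $O(1)$ in~\eqref{eq:main} cannot be replaced by a single constant plus $o(1)$. We have not determined $\theta$ for small $a$. For $a=1$ our bounds are
$$
\gamma-o(1)\le\frac n{b_0(1)}-\ln n\le32+o(1),
$$
and we do not know whether the middle expression converges.

\paragraph{Other spanning structures.}
As in~\cite{CE,HMS}, Breaker always wins by isolating a vertex. All our results therefore apply equally to the game in which Maker only has to touch every vertex. For the Hamiltonicity game, the leading term of the threshold bias was found in~\cite{K} for $a=1$, and general $a$ is treated in~\cite{FES}. It is natural to ask whether the thresholds of the $(1:b)$ Hamiltonicity and Perfect Matching games also lie in the critical windows of the corresponding random games.

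\end{document}
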